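\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ad}{\operatorname{Ad}}

\title{Connected Borel subgroups of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every connected Borel subgroup of $\R^n$ is a linear
subspace, and that every locally connected Borel subgroup of a Lie
group is closed. More generally, if $H$ is a connected Borel subgroup
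of a Lie group and $G$ is its closure, then $[H,H]=[G,G]$, and $H=G$
unless $G$ has a proper dense connected Lie subgroup. Thus Yamabe's
theorem holds with ``connected and Borel'' in place of ``arcwise
connected'' in every Lie group that contains no two-dimensional torus.
This condition is necessary: we construct a dense connected Borel
subgroup of $\T^2$ without arcs. The positive results hold for all
Souslin subgroups. As applications, we show that a proper Borel
subgroup of the plane can meet every smooth arc but cannot meet every
continuum, and we give conditions under which a connected Polish
group is a Lie group.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.}
Primary 22E15; Secondary 03E15, 54F45, 54H05.

\section{Introduction}

Transfinite recursion produces many subgroups with unexpected
geometric properties, and one would like to know which of these
properties a Borel subgroup can have. For Hausdorff dimension, the
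answer depends on the algebraic structure. Erd\H{o}s and Volkmann
\cite{EV} showed that each number in $[0,1]$ is the dimension of a
Borel subgroup of $\R$. Intermediate dimensions do not occur for Borel
subrings, by Edgar and Miller \cite{EM} and Bourgain \cite{Bourgain},
or for dense Borel subgroups of a connected simple Lie group, by
de Saxc\'e \cite{Saxce}. Recent work has shown how flexible additive
groups are. Ye, Yu, and Zhao \cite{YYZ} used the continuum hypothesis
to find a group $A\subseteq\R$ of Hausdorff dimension zero with
$A+\xi A=\R$ for all irrational $\xi$. Yu \cite{Yu} then proved in ZFC
that there is a Borel group with these properties. Its square
$A\times A$ is a proper Borel subgroup of the plane that meets every
line of irrational slope.

A classical recursion goes further. Choose a point from each
nondegenerate continuum in the plane, keeping a fixed nonzero vector
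outside the $\Q$-span of the chosen points. This span is a proper
subgroup that meets every nondegenerate continuum, so it is dense,
connected, and locally connected. Nonclosed connected subgroups of the
plane go back to Livenson \cite{Livenson} and Jones \cite{Jones}, and
Dieudonn\'e \cite{Dieudonne} found a proper dense connected subfield
of $\C$. These examples explain the hypothesis in Yamabe's theorem
\cite{Yamabe,Goto}, which says that an \emph{arcwise} connected
subgroup of a Lie group is a connected Lie subgroup. We ask whether
they too can be made Borel, and more generally whether Yamabe's
theorem holds for connected Borel subgroups.

We work with Souslin sets, that is, continuous images of Polish
spaces. They include the Borel sets. We avoid the synonym ``analytic''
because it has another meaning for subgroups of Lie groups. The first
result concerns Euclidean space.

\begin{theorem}\label{thm:vector}
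Every connected Souslin subgroup of $\R^n$ is a linear subspace.
\end{theorem}

We know of no earlier proof even for Borel subgroups of the plane.
As we recall, that case was posed by T.~Banakh on MathOverflow.
The main theorem covers all Lie groups.

\begin{theorem}\label{thm:main}
Let $H$ be a connected Souslin subgroup of a Lie group, and let $G$ be
its closure. Then
\[
 [H,H]=[G,G].
\]
If $G$ has no proper dense connected Lie subgroup, then $H=G$.
In particular, $H=G$ if $G$ is simply connected or semisimple.
\end{theorem}

Connected Lie subgroups are $\sigma$-compact, so the condition on $G$
cannot be weakened. Under local connectedness no condition is needed.

\begin{theorem}\label{thm:local}
Every locally connected Souslin subgroup of a Lie group is closed.
\end{theorem}

A Borel subgroup is therefore an embedded Lie subgroup exactly when it
is locally connected. We can also identify the groups in which
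Yamabe's theorem extends without change.

\begin{theorem}\label{thm:torus}
For a Lie group $L$, the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] Every connected Souslin subgroup of $L$ is closed.
\item[\textup{(b)}] Every connected Borel subgroup of $L$ is arcwise
connected.
\item[\textup{(c)}] No closed subgroup of $L$ is isomorphic, as a Lie
group, to $\T^2$.
\end{enumerate}
Moreover, $\T^2$ has a dense connected Borel subgroup in which every
path is constant.
\end{theorem}

The last example shows the difficulty. A connected Borel group need
not contain any arc, whereas Yamabe's argument starts from arcs in the
group. We use continua in the \emph{closures} of small pieces of the
group. Products of these continua contain open sets, and a category
argument transfers this information to the group itself.

The reduction to such pieces is a standard kernel argument, of the
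kind behind Solecki's covering theorem \cite{Solecki}. Laczkovich
\cite{Laczkovich} studied covers of Souslin subgroups of $\R$ by small
closed sets. For sums of continua we use a result of Banakh,
Jab\l o\'nska, and Jab\l o\'nski \cite{BJJ}, and our use of Brouwer's
theorem follows the idea of Yamabe's proof. For simple groups the
closest earlier result is that of \cite{Saxce}, which implies that a
dense connected Borel subgroup has full Hausdorff dimension. Our proof
uses neither that result nor any sum-product estimate.

Section~\ref{sec:vector} develops the category argument and proves
Theorem~\ref{thm:vector}. Section~\ref{sec:lie} proves
Theorems~\ref{thm:main} and~\ref{thm:local}.
Section~\ref{sec:torus} contains the example in the torus, and
Section~\ref{sec:applications} gives the applications.

\medskip
\noindent\textit{Notation.}
Lie groups are real, finite-dimensional, and second countable. Simply
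connected groups are connected. A \emph{connected Lie subgroup} is the
subgroup generated by $\exp\mathfrak h$ for a Lie subalgebra
$\mathfrak h$; it need not be closed. We write $[H,H]$ for the
abstract commutator subgroup, and $\T^b=\R^b/\Z^b$. A \emph{continuum}
is a nonempty compact connected set. It is \emph{nondegenerate} if it
has more than one point. From now on, \emph{zero-dimensional} has its
topological meaning: the space has a base of clopen sets.

We use the following standard facts. See \cite{Kechris} for (S),
\cite{Engelking,Nadler} for (T1) and (T2), and \cite{HN} for (L1)
and (L2).
\begin{enumerate}
\item[(S)] A nonmeager Souslin subgroup of a Polish group is open.
A homomorphism between Polish groups with Souslin graph is continuous,
and it is open if it is surjective.
\item[(T1)] A compact metric space that contains no nondegenerate
continuum is zero-dimensional. A separable metric space that is a
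countable union of closed zero-dimensional sets is zero-dimensional.
\item[(T2)] Let $C\subseteq\R^d$ be a continuum and $a\in C$. If $C$ is
not contained in the closed ball $\overline B(a,\varepsilon)$, then the
component of $a$ in $C\cap\overline B(a,\varepsilon)$ meets the
boundary sphere. For every $\eta>0$, any two points of $C$ are joined
by a polygonal path with vertices in $C$ and edges shorter than $\eta$.
\item[(L1)] If $G$ is a connected Lie group with Lie algebra $\g$, then
$[G,G]$ is the connected Lie subgroup with Lie algebra $[\g,\g]$.
\item[(L2)] If $G$ is simply connected and $N$ is a normal connected
Lie subgroup, then $N$ is closed, and both $N$ and $G/N$ are simply
connected.
\end{enumerate}

\section{Additive groups that meet every line}
\label{sec:vector}

\begin{theorem}\label{thm:lines}
Let $H$ be a Souslin subgroup of $\R^n$ that meets every affine line.
Then $H$ is zero-dimensional or $H=\R^n$.
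\end{theorem}

\medskip
\noindent\textit{Idea of the proof.}
If $H$ is not zero-dimensional, we parametrize a part of $H$ so that
the closure of every piece contains a nondegenerate continuum. We can
arrange that the continua in each piece span the same subspace $V$.
The closure of a sum of $\dim V$ pieces then contains an open part of
a coset of $V$. Since $H+V=\R^n$, a second parametrization supplies the
directions transverse to $V$. The resulting sum map has somewhere
dense image on \emph{every} nonempty open set of parameters. This is
impossible if $H$ is meager.

\medskip
The first three lemmas will also be used for nonabelian groups.

\begin{lemma}\label{lem:kernel}
Let $S$ be a Souslin subset of a Lie group $G$, and let $\mathcal F$ be
a family of compact subsets of $G$. Suppose that no countable
subfamily of $\mathcal F$ covers $S$. Then there are a nonempty Polish
space $X$ and a continuous map $f:X\to S$ such that, for every nonempty
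open $U\subseteq X$, the set $\overline{f(U)}$ is compact and does not
belong to $\mathcal F$.
\end{lemma}

\begin{proof}
Write $S=f(Y)$, with $Y$ Polish and $f$ continuous. Call an open subset
of $Y$ \emph{small} if its image is covered by countably many members
of $\mathcal F$. By second countability, the union $Y_0$ of all small
open sets is small. Hence $X=Y\setminus Y_0$ is nonempty and closed.

Suppose that $W\subseteq Y$ is open and
$\overline{f(W\cap X)}\in\mathcal F$. Since
$f(W)\subseteq\overline{f(W\cap X)}\cup f(Y_0)$, the set $W$ is small,
so $W\cap X=\varnothing$. It remains to replace $X$ by a nonempty open
subset whose image is relatively compact.
\end{proof}

\begin{lemma}\label{lem:continua}
Let $H$ be a Souslin subgroup of a Lie group $G$, and let $B$ be a
compact neighborhood of the identity in $G$. If $H$ is not
zero-dimensional, there are a nonempty Polish space $X$ and a
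continuous map $f:X\to H\cap B$ such that $\overline{f(U)}$ contains a
nondegenerate continuum for every nonempty open $U\subseteq X$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the compact sets that contain no
nondegenerate continuum. By (T1), no countable subfamily covers $H$.
Take $f$ from Lemma~\ref{lem:kernel} and fix $x_0\in X$. Replace $f(x)$
by $f(x_0)^{-1}f(x)$, and replace $X$ by a sufficiently small open
neighborhood of $x_0$.
\end{proof}

\begin{lemma}\label{lem:category}
Let $H$ be a Souslin subgroup of a connected Lie group $G$. Let $X$ be
a nonempty Polish space, and let $w_1,\ldots,w_r:X\to H$ be continuous.
Suppose that, for every nonempty open $U\subseteq X$, at least one of
the sets $\overline{w_i(U)}$ has nonempty interior in $G$. Then $H=G$.
\end{lemma}

\begin{proof}
If $H\neq G$, then $H$ is not open, so it is meager by (S). Cover it by
countably many closed nowhere dense sets $F_n$. The Baire category
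theorem gives a nonempty open $U_1\subseteq X$ that $w_1$ maps into a
single $F_n$. Repeat this inside $U_1$ with $w_2$, and continue.
After $r$ steps we have a nonempty open set on which every $w_i$ has
nowhere dense image, a contradiction.
\end{proof}

The next lemma is due to Banakh, Jab\l o\'nska, and Jab\l o\'nski
\cite{BJJ}. We include a proof.

\begin{lemma}\label{lem:sum}
Let $C_1,\ldots,C_m\subseteq\R^m$ be continua, and let $a_i,b_i\in C_i$.
If the vectors $b_i-a_i$ are linearly independent, then
$C_1+\cdots+C_m$ has nonempty interior.
\end{lemma}

\begin{proof}
We may assume that $a_i=0$ and that $b_i=e_i$ is the $i$th standard
basis vector. Put $K=C_1+\cdots+C_m$ and fix $\eta>0$. By (T2), there
are paths $\gamma_i:[0,1]\to\R^m$ from $0$ to $e_i$ that stay within
$\eta$ of $C_i$. Extend them to $\R$ by
$\gamma_i(t+1)=\gamma_i(t)+e_i$, and put
\[
 F(t_1,\ldots,t_m)=\gamma_1(t_1)+\cdots+\gamma_m(t_m).
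\]
The function $F(t)-t$ is bounded. For each $z\in\R^m$, the map
$t\mapsto z+t-F(t)$ therefore has a fixed point by Brouwer's theorem.
Thus $F$ is surjective, and every point of $\R^m$ is within $m\eta$ of
the closed set $K+\Z^m$. Since $\eta$ is arbitrary, $K+\Z^m=\R^m$.
The Baire category theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Suppose that $H$ is not zero-dimensional, and take $f:X\to H$ from
Lemma~\ref{lem:continua}.

\medskip
\noindent\textit{The subspace $V$.}
For a nonempty open $U\subseteq X$, put
\[
 V(U)=\operatorname{span}_{\R}
 \{b-a: a,b\text{ lie in a common continuum in }\overline{f(U)}\}.
\]
These spaces are nonzero, and they decrease when $U$ decreases.
Replace $X$ by an open set on which $\dim V(U)$ is least. Then $V(U)$
is one fixed space $V$, of dimension $m\geq1$, for all nonempty open
$U\subseteq X$.

Let $U_1,\ldots,U_m\subseteq X$ be nonempty and open. Since $V(U_i)=V$,
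we can successively choose continua $C_i\subseteq\overline{f(U_i)}$ and
points $a_i,b_i\in C_i$ such that the vectors $b_i-a_i$ are
independent. Also $C_i-a_i\subseteq V$. Applying Lemma~\ref{lem:sum}
in $V$, we find $a\in\R^n$ and $\rho>0$, depending on the $U_i$, with
\begin{equation}\label{eq:ball}
 a+\{v\in V:|v|<2\rho\}\subseteq
 \overline{f(U_1)}+\cdots+\overline{f(U_m)}.
\end{equation}

\medskip
\noindent\textit{The transverse directions.}
Let $p$ and $q$ be the orthogonal projections onto $V$ and $V^\perp$.
Every coset of $V$ contains a line, so $q(H)=V^\perp$. Let $\mathcal F$
consist of the compact sets $K$ for which $q(K)$ has empty interior in
$V^\perp$. By the Baire category theorem, no countable subfamily
covers $H$. Lemma~\ref{lem:kernel} gives a nonempty Polish space $Y$
and a continuous $g:Y\to H$ such that $q(\overline{g(W)})$ has nonempty
interior in $V^\perp$ for every nonempty open $W\subseteq Y$.

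\medskip
\noindent\textit{Verification.}
Define $w:X^m\times Y\to H$ by
\[
 w(x_1,\ldots,x_m,y)=f(x_1)+\cdots+f(x_m)+g(y).
\]
Consider a nonempty open box $U=U_1\times\cdots\times U_m\times W$, and
choose $a,\rho$ as in \eqref{eq:ball}. After shrinking $W$, we may
assume that $K=\overline{g(W)}$ has diameter less than $\rho$.
Fix $k_0\in K$.

Let $k\in K$, and let $u\in V$ satisfy $|u-p(k_0)|<\rho$. Then
\[
 u+q(k)=k+\bigl(u-p(k)\bigr),\qquad |u-p(k)|<2\rho.
\]
By \eqref{eq:ball}, $\overline{w(U)}$ therefore contains
\[
 a+\{u\in V:|u-p(k_0)|<\rho\}+q(K).
\]
This set has nonempty interior in $V\oplus V^\perp=\R^n$.
Lemma~\ref{lem:category} gives $H=\R^n$.
\end{proof}

\begin{corollary}\label{cor:abelian}
Let $\Gamma$ be a cyclic subgroup of $\R^n$, possibly trivial.
Every dense connected Souslin subgroup $H$ of $\R^n/\Gamma$ is equal
to $\R^n/\Gamma$.
\end{corollary}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $n\geq1$,
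and let $\widetilde H\subseteq\R^n$ be the preimage of $H$.
If $V$ is a line through the origin, the image of $\Gamma$ in $\R^n/V$
is cyclic, hence discrete. The induction hypothesis applies to the
image of $H$ in $\R^n/(V+\Gamma)$ and gives $\widetilde H+V=\R^n$.
Thus $\widetilde H$ meets every affine line.

The space $H$ is connected and has more than one point, so it is not
zero-dimensional. Zero-dimensionality is a local property of metric
spaces, and $\widetilde H\to H$ is a surjective local homeomorphism.
Hence $\widetilde H$ is not zero-dimensional, and
Theorem~\ref{thm:lines} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
The closure of a connected subgroup of $\R^n$ is a linear subspace.
Apply Corollary~\ref{cor:abelian} in that subspace, with $\Gamma=\{0\}$.
\end{proof}

\section{Connected subgroups of an arbitrary Lie group}
\label{sec:lie}

Besides the abelian case, we need one more base case.

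\begin{theorem}\label{thm:simple}
Let $G$ be a connected Lie group with simple Lie algebra, and let $H$
be a dense Souslin subgroup. Then $H$ is zero-dimensional or $H=G$.
\end{theorem}

\medskip
\noindent\textit{Idea of the proof and comparison with
Theorem~\ref{thm:lines}.}
We again apply Lemma~\ref{lem:category}. That lemma allows only
finitely many maps, so our group words must be fixed before we know
the continua. In Lemma~\ref{lem:sum} we straightened one continuum by
repeating it periodically. In a nonabelian group this would put
elements depending on the continuum inside the word.

Instead, we take many pieces and select continua of one common small
size in their closures. Each has a chord of comparable length, and
many of these chords are almost parallel. Running through the
corresponding continua one after another gives an almost straight
path. Conjugation by elements of a fixed finite subset of $H$ turns
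such paths into independent directions. Brouwer's theorem then shows
that their product contains an open set.

\medskip
\begin{proof}
Suppose that $H$ is not zero-dimensional. Let $\g$ be the Lie algebra
of $G$ and put $d=\dim\g$. Write $|\cdot|$ for a Euclidean norm on
$\g$, and $\|\cdot\|$ for the maximum norm on $\R^d$.

\medskip
\noindent\textit{The finite list of words.}
Let $v\in\g$ be a unit vector. The span of $\Ad(H)v$ is
$\Ad(G)$-invariant because $H$ is dense. It is a nonzero ideal, so it
equals $\g$. Thus there are $h_1,\ldots,h_d\in H$ and a linear
isomorphism $T:\g\to\R^d$ with $T\Ad(h_j)v=e_j$ for every $j$.
By compactness, there are finitely many such choices
$(h_{s,1},\ldots,h_{s,d},T_s)$, $1\leq s\leq r$, for which the open sets
\[
 O_s=\Bigl\{u\in\g:\|T_s\Ad(h_{s,j})u-e_j\|<\frac1{4d}
        \text{ for }1\leq j\leq d\Bigr\}
\]
cover the unit sphere. Let $\Lambda$ bound the operator norms of all
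the maps $T_s\Ad(h_{s,j})$. Fix integers
\begin{equation}\label{eq:constants}
 \ell\geq12\bigl(d(\Lambda+1)+1\bigr),\qquad k=rd\ell.
\end{equation}
Define $\Phi_s:G^{d\ell}\to G$ by
\[
 \Phi_s\bigl((y_{j,i})\bigr)
 =\prod_{j=1}^d\prod_{i=1}^\ell h_{s,j}\,y_{j,i}\,h_{s,j}^{-1}.
\]
It maps $H^{d\ell}$ into $H$. For $Y=(Y_{j,i})$ near $0$ in
$\g^{d\ell}$, put $\Psi_s(Y)=T_s\log\Phi_s((\exp Y_{j,i}))$.
The derivative of $\Psi_s$ at $0$ is
\[
 D_s(Y)=\sum_{j,i}T_s\Ad(h_{s,j})Y_{j,i}.
\]
Choose a closed ball $B\subseteq\g$ centered at $0$ so small that
$\exp$ is a diffeomorphism on a neighborhood of $B$, each $\Psi_s$ is
defined on $B^{d\ell}$, and
\begin{equation}\label{eq:linearization}
 \|\Psi_s(Y')-\Psi_s(Y)-D_s(Y'-Y)\|
 \leq\max_{j,i}|Y'_{j,i}-Y_{j,i}|
 \qquad(Y,Y'\in B^{d\ell}).
\end{equation}
This is possible because the derivatives are continuous and
$B^{d\ell}$ is convex.

Take $f:X\to H\cap\exp B$ from Lemma~\ref{lem:continua}. For each $s$
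and each injection
$\iota:\{1,\ldots,d\}\times\{1,\ldots,\ell\}\to\{1,\ldots,k\}$, put
\[
 w_{s,\iota}(x_1,\ldots,x_k)
 =\Phi_s\bigl((f(x_{\iota(j,i)}))_{j,i}\bigr).
\]
These are finitely many continuous maps from $X^k$ to $H$.
Fix a nonempty open box $U=U_1\times\cdots\times U_k$. By
Lemma~\ref{lem:category}, it suffices to find $s,\iota$ such that
$\overline{w_{s,\iota}(U)}$ has nonempty interior.

\medskip
\noindent\textit{The choice of continua.}
For each $p\leq k$, the set $\log\overline{f(U_p)}\subseteq B$ contains
a nondegenerate continuum. Let $\varepsilon>0$ be less than half the
diameter of each of these $k$ continua. By (T2), there are continua
$C_p$ and points $a_p,b_p\in C_p$ with
\[
 C_p\subseteq B\cap\overline B(a_p,\varepsilon),\qquad
 \exp C_p\subseteq\overline{f(U_p)},\qquad |b_p-a_p|=\varepsilon.
\]
Since $k=rd\ell$, some $O_s$ contains the unit vector
$(b_p-a_p)/\varepsilon$ for at least $d\ell$ indices $p$. Let $\iota$
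enumerate $d\ell$ of them, and write $C_{j,i},a_{j,i},b_{j,i}$ for the
objects with index $\iota(j,i)$. We now omit the subscript $s$.

\medskip
\noindent\textit{Verification.}
Fix $\eta>0$. By (T2), there are paths
\[
 \gamma_{j,i}:[0,\ell]\longrightarrow
 B\cap\overline B(a_{j,i},\varepsilon)
\]
that stay within $\eta$ of $C_{j,i}$, equal $a_{j,i}$ on $[0,i-1]$, and
equal $b_{j,i}$ on $[i,\ell]$. Put $a=(a_{j,i})$. For
$t\in[0,\ell]^d$, put
\[
 \gamma(t)=(\gamma_{j,i}(t_j))_{j,i},\qquad
 F(t)=\frac{\Psi(\gamma(t))-\Psi(a)}{\varepsilon}.
\]
For a fixed $j$, consider
\[
 \sum_{i=1}^\ell T\Ad(h_j)\,
 \frac{\gamma_{j,i}(t_j)-a_{j,i}}{\varepsilon}.
\]
Each of the $\lfloor t_j\rfloor$ terms with $i\leq t_j$ is within
$1/(4d)$ of $e_j$. The terms with $i-1\geq t_j$ vanish. There is at most
one other term, and its norm is at most $\Lambda$. The sum therefore
differs from $t_je_j$ by at most $\ell/(4d)+\Lambda+1$. Summing over
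$j$ and using \eqref{eq:linearization} and \eqref{eq:constants}, we get
\[
 \|F(t)-t\|\leq\frac\ell4+d(\Lambda+1)+1\leq\frac\ell3.
\]
If $z\in[\ell/3,2\ell/3]^d$, the continuous map $t\mapsto z+t-F(t)$
sends $[0,\ell]^d$ into itself. By Brouwer's theorem, $F(t)=z$ for
some $t$. Thus the image of $\Psi\circ\gamma$ contains the cube
\[
 Q=\Psi(a)+\varepsilon[\ell/3,2\ell/3]^d.
\]
This cube does not depend on $\eta$. Letting $\eta\to0$ and using
compactness gives $Q\subseteq\Psi(\prod_{j,i}C_{j,i})$. Consequently,
\[
 \exp(T^{-1}Q)\subseteq\Phi\Bigl(\prod_{j,i}\exp C_{j,i}\Bigr)
 \subseteq\overline{w_{s,\iota}(U)},
\]
where the products are Cartesian. The set on the left has nonempty
interior, as required.
\end{proof}

\begin{theorem}\label{thm:simply}
If $G$ is a simply connected Lie group and $H$ is a dense connected
Souslin subgroup, then $H=G$.
\end{theorem}

\begin{proof}
We use induction on $\dim G$. By Corollary~\ref{cor:abelian} and
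Theorem~\ref{thm:simple}, we may assume that $\g$ is neither abelian
nor simple. By (L2) and the induction hypothesis applied to $G/N$,
\begin{equation}\label{eq:supplement}
 HN=G\quad\text{for every nontrivial normal connected Lie subgroup }N.
\end{equation}
It therefore suffices to show that $H$ contains one such $N$.
Let $\m$ be a minimal nonzero ideal of $\g$, and let $M$ be the
corresponding closed connected subgroup.

If $\m$ is central, then $HM=G$ gives $[G,G]=[H,H]\subseteq H$, and we
take $N=[G,G]$. Suppose from now on that $\m$ is not central.
By minimality it meets the center of $\g$ trivially. Hence the
intersection $Z$ of $M$ with the center of $G$ is discrete.

\medskip
\noindent\textit{The subgroup $H\cap M$ is normal in $G$.}
A minimal ideal is abelian or semisimple. Its centralizer
$\mathfrak c$ in $\g$ is an ideal. If $\m$ is abelian, then
$\mathfrak c\supseteq\m$. If $\m$ is semisimple, then
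$\g=\m\oplus\mathfrak c$, and $\m\neq\g$ because $\g$ is not simple.
In both cases $\mathfrak c\neq0$, so its connected subgroup $C$
satisfies $HC=G$ by \eqref{eq:supplement}. The group $H\cap M$ is
normalized by $H$ and centralized by $C$, which proves the claim.

\medskip
\noindent\textit{It is not contained in $Z$.}
Otherwise $HZ\cap M=Z$. Since $HM=G$, the projection $\pi:G/Z\to G/M$
maps the Souslin group $HZ/Z$ bijectively onto $G/M$. The inverse
$\sigma:G/M\to G/Z$ is a homomorphism with Souslin graph, so it is
continuous by (S). Therefore
\[
 HZ/Z=\{y\in G/Z:\sigma(\pi(y))=y\}
\]
is closed. It is also dense, so $HZ=G$. This gives $M=Z$, contrary to
$\m\neq0$.

\medskip
Now choose $x\in(H\cap M)\setminus Z$. The map
$g\mapsto gxg^{-1}x^{-1}$ from $G$ to $H\cap M$ is continuous and
nonconstant, and it sends the identity to the identity. Hence the arc
component $N$ of the identity in $H\cap M$ is nontrivial. It is a
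normal subgroup of $G$, and it is a connected Lie subgroup by Yamabe's
theorem. Thus $H=HN=G$.
\end{proof}

A connected subgroup need not lift to a connected subgroup of the
universal cover. Its commutators do lift, and this is enough for the
general case.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The closure $G$ is a connected Lie group. Let $\pi:\widetilde G\to G$
be its universal cover. The kernel of $\pi$ is central, so
\[
 c(\pi(x),\pi(y))=xyx^{-1}y^{-1}
\]
defines a continuous map $c:G\times G\to\widetilde G$. Its image
generates $D=[\widetilde G,\widetilde G]$, which is closed and simply
connected by (L1) and (L2).

The set $S=c(H\times H)$ is connected, symmetric, and Souslin, and it
contains the identity. The group $H'$ that it generates is the
increasing union of the sets $S$, $SS$, $SSS,\ldots$, so $H'$ is
connected and Souslin. Since $S$ is dense in $c(G\times G)$, the group
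$H'$ is dense in $D$. Theorem~\ref{thm:simply} gives $H'=D$. Hence
\[
 [H,H]=\pi(H')=\pi(D)=[G,G].
\]
In particular, $H=G$ if $G$ is semisimple. The simply connected case is
Theorem~\ref{thm:simply}.

Suppose now that $G$ has no proper dense connected Lie subgroup. Then
$[G,G]$ is closed. Otherwise the Lie algebra $\mathfrak d$ of its
closure strictly contains $[\g,\g]$, and we can choose a hyperplane
$\mathfrak h\supseteq[\g,\g]$ with $\mathfrak h+\mathfrak d=\g$.
This hyperplane is an ideal whose connected subgroup is proper and
dense, a contradiction.

Write $G/[G,G]\cong\R^a\times\T^b$. If $b\geq2$, take a dense
one-parameter subgroup $W$ of $\T^b$. The preimage of $\R^a\times W$
would be a proper dense connected Lie subgroup of $G$. Thus $b\leq1$.
Corollary~\ref{cor:abelian} shows that $H$ maps onto $G/[G,G]$.
Since $[G,G]\subseteq H$, we obtain $H=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
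Let $H$ be a locally connected Souslin subgroup. Its identity
component $H_0$ is open in $H$. Put $G=\overline{H_0}$, and let
$\widetilde H$ be the preimage of $H_0$ in the universal cover
$\widetilde G$. This is a dense Souslin subgroup. It is locally
homeomorphic to $H_0$, so it is locally connected.

The identity component $\widetilde H_0$ of $\widetilde H$ therefore
contains $\widetilde H\cap W$ for some open neighborhood $W$ of the
identity in $\widetilde G$. Its closure is a subgroup containing $W$,
and hence equals $\widetilde G$. Theorem~\ref{thm:simply} gives
$\widetilde H_0=\widetilde G$, so $H_0=G$. Thus $H$ has a locally
compact open subgroup. It is locally compact, and hence closed.
\end{proof}

\section{A connected Borel group without arcs}
\label{sec:torus}

\begin{proposition}\label{prop:example}
There is a dense connected Borel subgroup $H$ of $\T^2$ in which every
path is constant.
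\end{proposition}

\medskip
\noindent\textit{Idea of the proof.}
We adapt Erd\H{o}s's argument for the rational points of Hilbert space
\cite{Erdos}. The group will contain steps of size $1/n$ in an
irrational direction. A clopen set can be followed by such steps for
any distance, so its closure contains a dense ray of the torus. Each
step also has a tiny transverse displacement, which prevents the group
from containing a path.

\medskip
\begin{proof}
Let
\[
 E=\Bigl\{(a_n)_{n\geq1}:a_n\in\Z,\ \sum_n\frac{|a_n|}n<\infty\Bigr\}.
\]
With the metric $\sum_n|a_n-b_n|/n$, this is a Polish group. Let
$\pi:\R^2\to\T^2$ be the projection, and put $v=(1,\sqrt2)$ and
$w=(0,1)$. Define continuous homomorphisms on $E$ by
\[
 \sigma(a)=\sum_n\frac{a_n}n,\qquad
 \tau(a)=\sum_na_n2^{-n^2},\qquad
 \psi(a)=\sigma(a)v+\tau(a)w,
\]
and put $H=\pi(\psi(E))$.

\medskip
\noindent\textit{Borelness and paths.}
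Each $a\in E$ satisfies $|a_n|\leq Kn$ for some positive integer $K$
and all $n$. For such $a$,
\begin{equation}\label{eq:tail}
 \Bigl|\tau(a)-\sum_{i\leq n}a_i2^{-i^2}\Bigr|
 \leq2K(n+1)2^{-(n+1)^2}.
\end{equation}
For fixed $K$, there are at most $(2Kn+1)^n$ possible partial sums in
\eqref{eq:tail}. Hence $\tau(E)$ is Lebesgue null. Each partial sum is
an integer multiple of $2^{-n^2}$. If $\tau(a)=0$, then \eqref{eq:tail}
forces these sums to vanish for all large $n$, so $a$ has finite
support. Thus $\tau$ has countable fibers.

Put $\lambda(x,y)=y-\sqrt2\,x$, so that $\lambda\circ\psi=\tau$.
The kernel of $\pi\circ\psi$ lies in the countable set
$\tau^{-1}(\lambda(\Z^2))$. A countable-to-one continuous image of a
Polish space is Borel, by the Lusin--Novikov theorem
\cite[Section~18]{Kechris}. Hence $H$ is Borel.

A path in $H$ lifts to a path in $\psi(E)+\Z^2$. On this set,
$\lambda$ has null image and countable fibers. So $\lambda$ is constant
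along the lifted path. The path then has countable image, and is
therefore constant.

\medskip
\noindent\textit{Connectedness.}
Let $C$ be a nonempty clopen subset of $H$, and let $E_C$ be its
preimage in $E$. Fix $a\in E_C$, a real $s>0$, and an integer $N\geq1$.
Write $\mathbf1_I$ for the indicator sequence of $I$, and consider
\[
 \mathcal S=\Bigl\{I\subseteq\{N,N+1,\ldots\}:
 \sum_{n\in I}\frac1n\leq s,\ a+\mathbf1_I\in E_C\Bigr\}.
\]
This family contains $\varnothing$. The union $I$ of a nonempty chain
in $\mathcal S$ is the union of an increasing sequence $(I_j)$ from the
chain. By monotone convergence, $\sum_{n\in I}1/n\leq s$ and
$\mathbf1_{I_j}\to\mathbf1_I$ in $E$. Since $E_C$ is closed,
$I\in\mathcal S$. Thus $\mathcal S$ has a maximal member $I$.

The harmonic series diverges, so $I$ omits arbitrarily large integers.
If $\sum_{n\in I}1/n<s$, the openness of $E_C$ would allow us to add one
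of them to $I$. Hence $\sigma(\mathbf1_I)=s$, and
\[
 \pi\bigl(\psi(a)+sv+\tau(\mathbf1_I)w\bigr)\in C,\qquad
 0\leq\tau(\mathbf1_I)\leq\sum_{n\geq N}2^{-n^2}.
\]
Letting $N\to\infty$, we see that the closure of $C$ in $\T^2$ contains
$\pi(\psi(a)+sv)$ for every $s>0$. This ray is dense in $\T^2$.
Thus $C$ is dense, and since it is closed in $H$, we have $C=H$.
So $H$ is dense and connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
A closed connected subgroup of a Lie group is arcwise connected, so
(a) implies (b). Proposition~\ref{prop:example} gives the last
assertion of the theorem and shows that (b) implies (c).

Assume (c). A one-parameter subgroup that is not closed has a torus of
dimension at least two as its closure. Thus all one-parameter
subgroups of $L$ are closed. By Malcev's theorem \cite{Malcev}, a
connected Lie subgroup is closed if it contains the closure of each of
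its one-parameter subgroups; see also \cite[Section~14.5]{HN}.
Hence every connected Lie subgroup of $L$ is closed. In particular, no
closed connected subgroup of $L$ has a proper dense connected Lie
subgroup. Theorem~\ref{thm:main} now gives (a).
\end{proof}

\section{Applications: curves, rings, and Polish groups}
\label{sec:applications}

We first return to the groups $A\times A$ of \cite{Yu} and ask which
curves a proper Borel subgroup of the plane can meet.

\begin{corollary}\label{cor:continuum}
Every proper Souslin subgroup of $\R^2$ is disjoint from some
nondegenerate continuum.
\end{corollary}

\begin{proof}
Suppose that a Souslin subgroup $H$ meets every nondegenerate
continuum. Then $H$ is dense. If it were disconnected, it would be
covered by two disjoint nonempty open subsets of the plane. The
complement of their union is a closed set that separates the plane,
so it is not zero-dimensional \cite[Section~1.8]{Engelking}. By (T1),
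it contains a nondegenerate continuum, a contradiction. Thus $H$ is
connected, and $H=\R^2$ by Theorem~\ref{thm:vector}.
\end{proof}

For smooth curves the answer is different. The following group, of the
Erd\H{o}s--Volkmann type, also shows that the first alternative in
Theorem~\ref{thm:lines} occurs in the plane.

\begin{proposition}\label{prop:smooth}
There is a zero-dimensional $F_\sigma$ subgroup of $\R^2$ that meets
every regular $C^1$ arc.
\end{proposition}

\begin{proof}
Put $\theta_j(x,y)=jx-y$, $N_1=1$, and $N_{j+1}=2j^2N_j$. Then
\[
 H=\Bigl\{z\in\R^2:\sup_{j\geq1}\,
 j\operatorname{dist}\bigl(N_j\theta_j(z),\Z\bigr)<\infty\Bigr\}
\]
is an $F_\sigma$ subgroup. In a unit square with integer vertices, the
condition $\operatorname{dist}(N_j\theta_j(z),\Z)\leq K/j$ defines a set
of area at most $2K/j$. Hence $H$ is null, and so it is proper.

A regular $C^1$ arc contains a vertical segment or the graph of a
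Lipschitz function on an interval. Let $\gamma$ parametrize this piece
by $y$ or by $x$, respectively. For all large $j$,
\[
 |t-t'|\leq|\theta_j(\gamma(t))-\theta_j(\gamma(t'))|\leq2j|t-t'|.
\]
For such $j$, a closed parameter interval of length $1/N_j$ contains a
point at which $N_j\theta_j\circ\gamma$ is an integer. It therefore
has a closed subinterval of length $1/N_{j+1}$ on which
$N_j\theta_j\circ\gamma$ is within $1/j$ of an integer. Iterating gives
nested intervals, whose common point is mapped into $H$ by $\gamma$.
In particular $H$ meets every line, so it is zero-dimensional by
Theorem~\ref{thm:lines}.
\end{proof}

Applying Theorem~\ref{thm:vector} to the additive group of a ring gives
the next statement. For the algebra $\C$, it also follows from
\cite{EM}.

\begin{corollary}\label{cor:ring}
Every connected Souslin subring of a finite-dimensional real algebra
is a real subalgebra.
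\end{corollary}

Finally, continuous images of Polish groups are Souslin, so the main
theorem applies to them.

\begin{corollary}\label{cor:polish}
Let $P$ be a connected Polish group, and let $\varphi:P\to L$ be a
continuous homomorphism into a Lie group. If $P=[P,P]$, or if $L$
contains no two-dimensional torus, then $P/\ker\varphi$ is a Lie group.
In particular, a connected Polish group with a continuous injective
homomorphism into $\R^n$ is topologically isomorphic to some $\R^k$.
\end{corollary}

\begin{proof}
Put $H=\varphi(P)$ and $G=\overline H$. In the first case,
$H=[H,H]=[G,G]$ by Theorem~\ref{thm:main}. In the second, $H=G$ by
Theorem~\ref{thm:torus}. Thus $H$ is a connected Lie subgroup. Give it
its Lie group topology, which is Polish and at least as fine as the
subspace topology. The graph of the surjection $\varphi:P\to H$ remains
closed. By (S), this map is continuous and open, so
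$P/\ker\varphi\cong H$.
\end{proof}

\end{document}
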